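\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\allowdisplaybreaks

\title{The small-mass limit for constrained wave equations\\ with conservative noise of arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic damped wave equations with mass $\mu$ on the unit sphere of $L^2(0,L;\R^3)$, driven by the Stratonovich noise $\mu^\alpha(u\times\partial_tu)\circ\partial_tw$. Cerrai and Xie found the small-mass limit for $\alpha=1/2$ and conjectured a limiting equation for $\alpha\in[0,1/2)$. We prove convergence in the energy norm for every real $\alpha$ and for data of finite energy. For $\alpha<1/2$ we assume that the variance of the noise is positive almost everywhere and that the initial position has no interior zeros. In this case the direction $u/|u|$ freezes, and the limit solves the conjectured equation. The assumption on the zeros cannot be removed. For every $\alpha<1/2$ we construct a smooth initial position with a single interior zero for which there is a continuum of limit points that violate the conjectured equation.
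\end{abstract}

\section{Introduction}

The Smoluchowski-Kramers approximation replaces a damped second-order equation with small mass by a first-order one. For stochastic wave equations with constant friction it was established by Cerrai and Freidlin \cite{CF}; see \cite{BL} for rates of convergence. The limit need not be the equation obtained by dropping the inertial term. An additional drift appears when the friction depends on the state \cite{CXi}, and also when the solution is confined to the unit sphere of $L^2$ \cite{BC}.

This paper is concerned with the system
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\mu\,\partial_t^2u_\mu+\mu|\partial_tu_\mu|_{L^2}^2u_\mu=\partial_x^2u_\mu+|\partial_xu_\mu|_{L^2}^2u_\mu-\gamma\,\partial_tu_\mu+\sigma_\mu\,(u_\mu\times\partial_tu_\mu)\circ\partial_tw,\\[6pt]
u_\mu(0)=u_0,\qquad \partial_tu_\mu(0)=v_0,\qquad u_\mu(t,0)=u_\mu(t,L)=0,
\end{array}\right.
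\end{equation}
whose solution lives on the unit sphere of $L^2(0,L;\R^3)$. Here $\gamma>0$, and $w$ is a scalar Wiener process, colored in space, with variance $t\varphi(x)$. The model is due to Cerrai and Xie \cite{CX}. Their main result \cite[Theorem 3.2]{CX} concerns $\sigma_\mu=\sqrt\mu$ and $(u_0,v_0)\in H^2\times H^1$. It states that $u_\mu$ converges in probability in $C([0,T];H^\delta)$, $\delta<2$, to the solution of
\begin{equation}\label{limfin}
\gamma\,\partial_tu=\partial_x^2u+|\partial_xu|_{L^2}^2u+\frac\kappa2\,\varphi\;u\times(u\times\partial_tu),\qquad u(0)=u_0,
\end{equation}
with $\kappa=1$ and Dirichlet boundary conditions. For $\sigma_\mu=\mu^\alpha$ with $\alpha>1/2$, they note that the same holds with $\kappa=0$. They leave the range $\alpha\in[0,1/2)$ open, and conjecture that in this range every limit point satisfies
\begin{equation}\label{conj}
|u(t)|^2u(t)=|u_0|^2u_0+\frac3\gamma\int_0^t\Big(\partial_x^2u(s)\cdot u(s)+|\partial_xu(s)|_{L^2}^2|u(s)|^2\Big)u(s)\,ds.
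\end{equation}
The obstacle they identify is compactness in $L^2(0,T;H^1)$. Later work treats a parabolic rescaling of wave maps with the same noise \cite{CX2} and deterministic constrained wave equations \cite{TM}. We know of no result on \eqref{spde} for $\alpha<1/2$.

We allow any intensity such that
\[
\kappa_\mu:=\sigma_\mu^2/\mu\longrightarrow\kappa\in[0,\infty]\qquad\text{as }\mu\to0,
\]
so that $\alpha<1/2$ corresponds to $\kappa=\infty$. Our first result is the convergence of $u_\mu$ in $C([0,T];H^1)$ for data of finite energy. When $\kappa=\infty$, it holds if $\varphi>0$ a.e.\ and $u_0$ does not vanish in $(0,L)$, which is the generic situation for a curve in $\R^3$. The limit is then explicit:
\[
u(t)=\frac{r(t)}{|r(t)|_{L^2}}\,n_0,\qquad n_0=\frac{u_0}{|u_0|},\qquad \gamma\,\partial_tr=\partial_x^2r-|n_0'|^2r,\qquad r(0)=|u_0|.
\]
It solves \eqref{conj} and does not depend on the noise. Our second result is that the conjecture is false for general data. At a zero $x_0$ of a smooth $u_0$, the direction can form a thin layer which disappears in the limit, but adds a term $\beta\delta_{x_0}$ to the potential $|n_0'|^2$. For one fixed $u_0$, every $\beta\ge0$ occurs along some sequence of masses.

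The convergence proof does not use the $H^2$ bounds on which \cite{CX} relies. We allow for a loss of compactness and record it in a defect measure, as is done for harmonic map flows (see e.g.\ \cite{LW}). The momentum balance, divided by $\kappa_\mu$, shows that the defect carries no energy flux. As a consequence, it acts on $|u|$ as a potential that cannot increase in time as long as $u\ne0$. A separate argument prevents zeros from entering through the boundary. The counterexample rests on an analysis of the region where $\kappa_\mu|u_\mu|^2$ is of order one.

Section \ref{sec2} fixes the notations and Section \ref{sec3} states the results. Section \ref{sec4} collects the identities we need, and Section \ref{sec5} studies the limiting problems. The convergence theorem is proved in Section \ref{sec6}, and the counterexample is constructed in Section \ref{sec7}.

\section{Notations and assumptions}\label{sec2}

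We write $H=L^2(0,L)$ and $H^1=W^{1,2}_0(0,L)$, with $|u|_{H^1}=|\partial_xu|_H$, both for scalar and for $\R^3$-valued functions. The Euclidean norm is $|\cdot|$, and subscripts $t,x,s,y$ denote derivatives. We set
\[
\cH=H^1\times H,\qquad M=\{u\in H:|u|_H=1\},\qquad\cM=\{(u,v)\in M\times H:\langle u,v\rangle_H=0\}.
\]
The noise is $w(t,x)=\sum_i\xi_i(x)w_i(t)$, with independent standard Brownian motions $w_i$. The following condition, taken from \cite{CX}, is in force throughout.

\begin{hyp}
Each $\xi_i$ is in $C^1([0,L])$, and the functions $\varphi=\sum_i\xi_i^2$ and $\sum_i(\xi_i')^2$ are bounded.
\end{hyp}

In particular, $\varphi$ is Lipschitz continuous. With $v_\mu=\partial_tu_\mu$ and $\lambda_\mu=|u_\mu|_{H^1}^2-\mu|v_\mu|_H^2$, the It\^o form of \eqref{spde} is
\begin{equation}\label{ito}
\mu\,dv_\mu=\Big[\partial_x^2u_\mu+\lambda_\mu u_\mu-\gamma v_\mu+\frac{\kappa_\mu}2\varphi\,u_\mu\times(u_\mu\times v_\mu)\Big]dt+\sigma_\mu(u_\mu\times v_\mu)\,dw.
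\end{equation}
We use \cite[Theorem 3.1]{CX}, applied to the functions $\sqrt{\kappa_\mu}\,\xi_i$. It states that for $(u_0,v_0)\in\cH\cap\cM$ there is a unique global mild solution, continuous with values in $\cH\cap\cM$, and that almost surely
\begin{equation}\label{energy}
|u_\mu(t)|_{H^1}^2+\mu|v_\mu(t)|_H^2+2\gamma\int_0^t|v_\mu(s)|_H^2\,ds=|u_0|_{H^1}^2+\mu|v_0|_H^2,\qquad t\ge0.
\end{equation}
The coefficients are Lipschitz on balls of $\cH$ \cite[Section 4]{CX}. Hence, for fixed $\mu$, \eqref{energy} and Gronwall's lemma show that the solution depends continuously on the data, as an element of $L^2(\Omega;C([0,T];\cH))$.

\section{Main results}\label{sec3}

Suppose that $u_0\in H^1\cap M$ has the form $u_0=r_0n_0$, with $r_0=|u_0|$ and $n_0\in W^{1,2}_{\rm loc}((0,L);\mathbb S^2)$. This is always so if $u_0$ has no zeros in $(0,L)$. Put $V=|n_0'|^2$. For $x_0\in(0,L)$ and $\beta\ge0$, let $A_\beta$ be the self-adjoint operator in $H$ associated with the closed form
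\[
\int_0^L\big(g_x^2+Vg^2\big)dx+\beta g(x_0)^2,\qquad g\in\mathcal V:=\Big\{g\in H^1:\int_0^LVg^2dx<\infty\Big\}.
\]
Since $|u_0'|^2=(r_0')^2+Vr_0^2$, we have $r_0\in\mathcal V$. We define $u^\beta\in C([0,\infty);H^1)$ by
\begin{equation}\label{ubeta}
u^\beta(t)=\frac{e^{-tA_\beta/\gamma}r_0}{|e^{-tA_\beta/\gamma}r_0|_H}\;n_0.
\end{equation}

\begin{thm}\label{thm1}
Let $(u_0,v_0)\in\cH\cap\cM$ and $\kappa_\mu\to\kappa$. Consider either of the following cases.
\begin{enumerate}
\item $\kappa<\infty$, and $u$ is the solution of \eqref{limfin}, which exists and is unique in the class of Lemma \ref{uniq}.
\item $\kappa=\infty$, $\varphi>0$ a.e., $u_0$ has no zeros in $(0,L)$, and $u$ is given by \eqref{ubeta} with $\beta=0$.
\end{enumerate}
Then, for every $T>0$ and $p\ge1$,
\[
\lim_{\mu\to0}\E\sup_{t\in[0,T]}\Big(|u_\mu(t)-u(t)|_{H^1}^2+\mu|\partial_tu_\mu(t)|_H^2\Big)^p=0.
\]
\end{thm}

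\begin{thm}\label{thm2}
Assume that $\kappa_\mu\to\infty$ and $\kappa_\mu=O(\mu^{-m})$ for some $m\ge1$, as is the case for $\sigma_\mu=\mu^\alpha$, $\alpha<1/2$. Let $\varphi>0$ a.e., and let $x_0\in(0,L)$ satisfy $\varphi(x_0)>0$. Then there is $u_0\in C^\infty([0,L];\R^3)\cap M$ with the following properties.
\begin{enumerate}
\item $u_0$ vanishes only at $0$, $x_0$ and $L$, to infinite order, and $n_0\in W^{1,2}(0,L)$.
\item If $v_0=0$, then for every $\beta\ge0$ there is a sequence $\mu_k\to0$ such that
\[
\lim_{k\to\infty}\E\sup_{t\in[0,T]}|u_{\mu_k}(t)-u^\beta(t)|_H=0\qquad\text{for every }T>0.
\]
\end{enumerate}
\end{thm}

By \eqref{energy} and interpolation, the last limit also holds in $C([0,T];H^\delta)$ for every $\delta<1$.

\begin{rem}
The function $\rho=|u^\beta|$ solves $\gamma\rho_t=-A_\beta\rho+\langle A_\beta\rho,\rho\rangle_H\,\rho$. It is positive on $(0,\infty)\times(0,L)$, by the Feynman-Kac formula. For $u=u^\beta$ we have $u_{xx}\cdot u=(u\cdot u_x)_x-|u_x|^2=\rho(\rho_{xx}-V\rho)$. Therefore
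\[
\partial_t(|u|^2u)=\frac3\gamma\Big(u_{xx}\cdot u+\big(|u|_{H^1}^2+\beta|u(t,x_0)|^2\big)|u|^2\Big)u
\]
away from $x_0$, and on all of $(0,L)$ if $\beta=0$. So the limit in the second case of Theorem \ref{thm1} solves \eqref{conj}, while for $\beta>0$ the function $u^\beta$ violates \eqref{conj} on every open set.
\end{rem}

\begin{rem}
The functions without zeros in $(0,L)$ form a dense $G_\delta$ subset of $H^1\cap M$. Density holds because a locally rectifiable curve is a null set in $\R^3$, so that $u_0+a\sin(\pi x/L)$ has no interior zeros for a.e.\ $a\in\R^3$. We do not attempt to describe all limit points for an arbitrary $u_0$ with zeros. For $\sigma_\mu=\sqrt\mu$ and data in $H^2\times H^1$, interpolating Theorem \ref{thm1} with the $H^2$ bound of \cite[Lemma 5.1]{CX} gives back \cite[Theorem 3.2]{CX}.
\end{rem}

The time change $t\mapsto\gamma t$ turns $(\mu,\sigma_\mu,\gamma)$ into $(\mu\gamma^{-2},\sigma_\mu\gamma^{-3/2},1)$. From now on we take $\gamma=1$.

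\section{Energy and momentum identities}\label{sec4}

\begin{lem}
Let $(z,z_t)$ be a continuous adapted $\cH$-valued weak solution of
\[
\mu\,dz_t=(z_{xx}+f)\,dt+g\,dw,
\]
where $f$ and $g$ are progressively measurable, with paths in $L^2_{\rm loc}([0,\infty);H)$. Put $\cE=|z_x|^2+\mu|z_t|^2$. If $\phi$ is adapted and $(\phi,\phi_t)$ is continuous in $\cH$, then
\begin{equation}\label{T}
\mu\,d\langle z_t,\phi\rangle_H=\big[\mu\langle z_t,\phi_t\rangle_H-\langle z_x,\phi_x\rangle_H+\langle f,\phi\rangle_H\big]dt+\langle\phi,g\,dw\rangle_H.
\end{equation}
If $\zeta=\zeta(x)$ is deterministic and Lipschitz, then
\begin{equation}\label{En}
d\int\zeta\cE\,dx=\int\big[-2\zeta_xz_x\cdot z_t+2\zeta f\cdot z_t+\mu^{-1}\zeta\varphi|g|^2\big]dx\,dt+2\langle\zeta z_t,g\,dw\rangle_H.
\end{equation}
If $\zeta=\zeta(t,x)$ is deterministic, Lipschitz, and zero at $x=0,L$, then
\begin{equation}\label{Mo}
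\mu\,d\int\zeta z_x\cdot z_t\,dx=\int\Big[\mu\zeta_tz_x\cdot z_t-\frac12\zeta_x\cE+\zeta f\cdot z_x\Big]dx\,dt+\langle\zeta z_x,g\,dw\rangle_H.
\end{equation}
\end{lem}

\begin{proof}
Project the equation on the first $j$ Dirichlet eigenfunctions of $\partial_x^2$, apply the finite-dimensional It\^o formula, and integrate by parts in $x$. No second derivative of $z$ remains, so every term converges as $j\to\infty$, by dominated convergence.
\end{proof}

If the test functions have compact support in $(0,L)$, the boundary values of $z$ play no role. By Minkowski's inequality, the quadratic variation of $\int\langle\phi,g\,dw\rangle_H$ is at most
\begin{equation}\label{qv}
\int\Big(\int_0^L\sqrt\varphi\,|\phi\cdot g|\,dx\Big)^2dt.
\end{equation}
We shall often use the identities
\begin{equation}\label{vec}
-b\cdot\big(a\times(a\times c)\big)=(a\times b)\cdot(a\times c)=|a|^2\,b\cdot c-(a\cdot b)(a\cdot c),\qquad a,b,c\in\R^3.
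\end{equation}
They show that the noise disappears when \eqref{En} is applied to \eqref{ito}. With $\cE_\mu=|\partial_xu_\mu|^2+\mu|v_\mu|^2$, we get
\begin{equation}\label{locen}
\frac d{dt}\int\zeta\cE_\mu\,dx=-2\int v_\mu\cdot\big(\zeta(v_\mu-\lambda_\mu u_\mu)+\zeta_x\partial_xu_\mu\big)dx.
\end{equation}

\section{The limiting equations}\label{sec5}

For finite $\kappa$, uniqueness follows as in \cite[Section 6]{CX}.

\begin{lem}\label{uniq}
For $\kappa<\infty$, equation \eqref{limfin} has at most one solution $u\in C([0,T];H^1)$ such that $u_t,u_{xx}\in L^2(0,T;H)$.
\end{lem}

\begin{proof}
Let $g=u_1-u_2$ be the difference of two solutions, and multiply its equation by $g_t$. Since $g_t\cdot(u_1\times(u_1\times g_t))\le0$, we obtain
\[
\frac12\frac d{dt}|g|_{H^1}^2+|g_t|_H^2\le c\,(1+|\partial_tu_2|_H)\,|g|_{H^1}|g_t|_H.
\]
Young's inequality and Gronwall's lemma give $g=0$.
\end{proof}

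The rest of this section deals with $\kappa=\infty$. The limit points will have the form $U/|U|_H$, with $U$ as follows.

\begin{defn}
Let $U:[0,\infty)\times[0,L]\to\R^3$ be continuous, with $U(0)=u_0$, and with $U\in L^\infty(0,T;H^1)$ and $U_t\in L^2(0,T;H)$ for all $T$. For $t\ge0$, let $e(t)\ge|U_x(t)|^2dx$ be a finite measure on $[0,L]$, with equality at $t=0$. Put $r=|U|$. We call $(U,e)$ a \emph{relaxed solution} if the following conditions hold.
\begin{enumerate}
\item $U\times U_t=0$ a.e.
\item For a.e.\ $t$ and all $\zeta\in W^{1,2}(0,L)$,
\begin{equation}\label{R2}
\int\zeta\,de(t)=-\int r\,(\zeta r_t+\zeta_xr_x)\,dx.
\end{equation}
\item For all $0\le t_1<t_2$ and all Lipschitz $\zeta\ge0$,
\begin{equation}\label{R3}
\int\zeta\,de(t_2)-\int\zeta\,de(t_1)\le-2\int_{t_1}^{t_2}\!\!\int r_t\,(\zeta r_t+\zeta_xr_x)\,dx\,dt.
\end{equation}
\end{enumerate}
\end{defn}

Take $\zeta=(1-r/\epsilon)_+$ in \eqref{R2}. The right-hand side is at most $\int_{\{0<r<\epsilon\}}(r|r_t|+r_x^2)\,dx$, which tends to zero with $\epsilon$. So \eqref{R2} alone implies
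\begin{equation}\label{zeroset}
e(t)(\{r(t)=0\})=0\qquad\text{for a.e. }t.
\end{equation}
On the set $\{r>0\}$, the direction $n=U/r$ satisfies $n_t=-r^{-3}U\times(U\times U_t)=0$. On this set we define
\[
W(t)=r(t)^{-2}\big(e(t)-r_x(t)^2dx\big)\ \ge\ |n_x|^2dx.
\]
Replacing $\zeta$ by $\zeta/r$ in \eqref{R2}, we find that for a.e.\ $t$
\begin{equation}\label{heat}
r_t=r_{xx}-Wr\qquad\text{weakly in }\{r(t)>0\}.
\end{equation}

\subsection{Monotonicity of the potential}

\begin{lem}\label{mono}
Let $(U,e)$ be a relaxed solution, with $r>0$ on a compact rectangle $Q=[t_1,t_2]\times J$. Then, outside a null set of times, $W(t)$ is non-increasing as a measure on the interior of $J$. If $t_1=0$, then $W(t)=V\,dx$ there, for a.e.\ $t\le t_2$.
\end{lem}

\begin{proof}
The mass $W(t)(J)$ is bounded, so \eqref{heat} gives $|r_x(t)|_{L^\infty(J)}\le c\,(1+|r_t(t)|_H)$. As $r\in L^\infty(t_1,t_2;H^1)$, it follows that $r_x\in L^4(Q)$.

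Write $r,W$ for the values at time $t$, and $r^+,W^+$ for those at time $t+h$. Let $\zeta\ge0$ be Lipschitz and supported in the interior of $J$. Test \eqref{heat} at both times with $\zeta(r^+-r)$ and add:
\[
\int\zeta\big((r_x^+)^2-r_x^2\big)dx+\int\zeta(r^+-r)(r^+dW^++r\,dW)=-\int(r^+-r)\big(\zeta(r_t+r_t^+)+\zeta_x(r_x+r_x^+)\big)dx.
\]
Subtract this from \eqref{R3} on $[t,t+h]$, in which $e=r_x^2dx+r^2W$. The result is
\[
\int\zeta rr^+d(W^+-W)\le\int_t^{t+h}\!\!\int r_t(s)\Big[\zeta\big(r_t+r_t^+-2r_t(s)\big)+\zeta_x\big(r_x+r_x^+-2r_x(s)\big)\Big]dx\,ds.
\]
Now choose $\zeta=\chi/(rr^+)$, where $\chi\ge0$ is a fixed smooth function supported in the interior of $J$. Then $\zeta\le c$ and $|\zeta_x|\le c\,(1+|r_x|+|r_x^+|)$. By H\"older's inequality and the continuity of translations in $L^2$ and $L^4$, the right-hand side is $o(h)$ in $L^1(dt)$. Hence $\frac d{dt}\int\chi\,dW(t)\le0$ in the sense of distributions, which proves the first claim.

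By \eqref{R3}, the mass of $e(t)-|U_x(t)|^2dx$ is at most $|u_0|_{H^1}^2-|U(t)|_{H^1}^2$. By lower semicontinuity, it tends to zero as $t\to0$. So, if $t_1=0$, the measure $W(t)-Vdx$ is non-negative, non-increasing, and vanishes as $t\to0$. It is therefore zero.
\end{proof}

\begin{lem}\label{hopf}
If $r>0$ on $[t_1,t_2)\times[x_1,x_2]$, then $r(t_2,x)\ge c\,\min(x-x_1,x_2-x)$ on $[x_1,x_2]$, for some $c>0$.
\end{lem}

\begin{proof}
After increasing $t_1$ slightly, Lemma \ref{mono} gives $W(t)\le W(t_1)$ on $(x_1,x_2)$ for a.e.\ $t\in(t_1,t_2)$. Let $\phi>0$ be the first Dirichlet eigenfunction of $-\partial_x^2+W(t_1)$ on $(x_1,x_2)$, with eigenvalue $\Lambda$. As $W(t_1)$ is a finite measure, the Cauchy problem for the eigenvalue equation is uniquely solvable, so $\phi$ has non-zero slope at both endpoints. For small $\epsilon$, the function $\epsilon e^{-\Lambda t}\phi$ is a subsolution of \eqref{heat} that lies below $r$ on the parabolic boundary. Testing with $(\epsilon e^{-\Lambda t}\phi-r)_+$ shows that it stays below $r$ up to time $t_2$.
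\end{proof}

\subsection{Zeros cannot enter from the boundary}

\begin{prop}\label{pos}
Let $(U,e)$ be a relaxed solution, where $u_0=r_0n_0$ is as in Section \ref{sec3} and has no zeros in $(0,L)\setminus\{x_0\}$. Assume that
\begin{equation}\label{P}
\text{for every compact $J\subset(0,L)$ there is $t_J>0$ such that $r>0$ on $(0,t_J]\times J$.}
\end{equation}
Then $r>0$ on $(0,\infty)\times(0,L)$, $U=rn_0$, and
\[
W(t)=V\,dx+\beta_*(t)\,\delta_{x_0}\qquad\text{for a.e. }t,
\]
with $\beta_*\ge0$ non-increasing. If $\beta_*$ is a constant $\beta$, then $r(t)=e^{-tA_\beta}r_0$. If $u_0(x_0)\ne0$, then \eqref{P} holds automatically and $\beta_*=0$.
\end{prop}

\begin{proof}
\emph{Step 1. For every $t>0$, the set $\{r(t)>0\}$ is an interval.} Let $O$ be a connected component of $\{r>0\}$ in $[0,t]\times[0,L]$. The function $\tilde r=r1_O$ has the same regularity as $r$, with derivatives $1_Or_t$ and $1_Or_x$. Taking $\zeta=\tilde r^2$ in \eqref{R2} shows that $\int\tilde r^4dx$ is non-increasing. So $O$ meets the initial line, and by \eqref{P} there is only one component.

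Suppose that $r(t,y_1)$ and $r(t,y_2)$ are positive. Join $(t,y_1)$ to $(t,y_2)$ by a simple polygonal arc in $O$ whose other points have times in $(0,t)$. Together with $\{t\}\times[y_1,y_2]$, this arc bounds a compact region. If $r$ had zeros in the region, an earliest one would lie off the arc and would contradict Lemma \ref{hopf}. Hence $r(t)>0$ on $[y_1,y_2]$.

\smallskip
\emph{Step 2. Choice of a zero.} Suppose that $r(t_*,x_*)=0$, with $t_*>0$ and $0<x_*<L$. Choose $0<a<b<L$ and $\vartheta>0$ such that $x_*$ and $x_0$ lie in $(a+\vartheta t_*,b-\vartheta t_*)$, and consider the trapezoid
\[
\mathcal T=\{(t,x):0<t\le t_*,\ a+\vartheta t\le x\le b-\vartheta t\}.
\]
By \eqref{P}, $r$ has an earliest zero $(\tau,\bar x)$ in $\mathcal T$, with $\tau>0$. By Lemma \ref{hopf} it lies on a lateral side, say $\bar x=a+\vartheta\tau$. That lemma and Step 1 give
\begin{equation}\label{corner}
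r(\tau,x)=0\ \text{ on }[0,\bar x],\qquad r(\tau,x)\ge c_0(x-\bar x)\ \text{ on }[\bar x,x_0],
\end{equation}
for some $c_0>0$. By Lemma \ref{mono}, $W=Vdx$ in the interior of $\mathcal T\cap\{t<\tau,\ x<x_0\}$.

Fix $\bar x<x_1<x_2<x_0$. The difference quotients of $r$ in time solve $g_t=g_{xx}-Vg$ on $(\tau/4,\tau)\times(\bar x,x_0)$ and are bounded in $L^2$. As $V\ge0$, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
r_t\in L^\infty(\tau/2,\tau;L^2(x_1,x_2)),\qquad r_{xt}\in L^2((\tau/2,\tau)\times(x_1,x_2)).
\end{equation}

\smallskip
\emph{Step 3. A monotonicity formula.} Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,x_1]$ and to $0$ on $[x_2,L]$. For $0<h<\tau/2$ put
\[
s=\tau-h,\qquad g^h=r(s)-r(\tau),\qquad\Xi(h)=\int\zeta(g^h)^2dx.
\]
At both times $s$ and $\tau$ we have $e\ge(r_x^2+1_{(\bar x,x_2)}Vr^2)\,dx$. Therefore
\[
\int\zeta(g^h_x)^2dx\le\int\zeta\,de(s)+\int\zeta\,de(\tau)-2\int_{\bar x}^{x_2}\zeta\big(r_x(s)r_x(\tau)+Vr(s)r(\tau)\big)dx.
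\]
We bound $\int\zeta\,de(\tau)$ by \eqref{R3} and express $\int\zeta\,de(s)$ by \eqref{R2}. For the last term we test \eqref{heat} at time $s$ with $\zeta r(\tau)$. This is allowed, since by \eqref{corner} that function is supported in $[\bar x,x_2]$. For a.e.\ $h$ we obtain
\[
\int\zeta(g^h_x)^2dx\le-2\int\zeta g^hr_t(s)\,dx-2\int_s^\tau\!\!\int\zeta r_t^2\,dx\,dt+2\int_s^\tau\!\!\int\zeta_xr_t(t)\big(r_x(s)-r_x(t)\big)dx\,dt.
\]
The first term on the right equals $\Xi'(h)$. The second is at most $-2\Xi(h)/h$, by the Cauchy-Schwarz inequality. The third is $O(h^{3/2})$, by \eqref{cacc}. Thus $h^{-2}\int\zeta(g_x^h)^2dx\le(\Xi/h^2)'+ch^{-1/2}$. Since $\Xi\ge0$, we conclude that
\begin{equation}\label{finite}
\int_0^{\tau/2}\frac1{h^2}\int\zeta(g_x^h)^2\,dx\,dh<\infty.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} For small $h$, let $\epsilon=\vartheta h$ and $\Delta g=g(\bar x+\epsilon)-2g(\bar x)+g(\bar x-\epsilon)$. At time $s=\tau-h$ we have $r_{xx}=r_t+Vr$ on $(\bar x-\epsilon,\bar x+\epsilon)$. So \eqref{corner} gives, for a.e.\ small $h$,
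\[
c_0\,\epsilon\le\Delta r(\tau)\le|\Delta g^h|+|\Delta r(s)|\le c\Big(\epsilon\int\zeta(g_x^h)^2dx\Big)^{1/2}+c\,\epsilon^{3/2}|r_t(s)|_H+c\,\epsilon\int_{\bar x-\epsilon}^{\bar x+\epsilon}V\,dx.
\]
The last term is $o(\epsilon)$, and hence
\[
\frac1h\le\frac c{h^2}\int\zeta(g_x^h)^2dx+c\,|r_t(\tau-h)|_H^2.
\]
By \eqref{finite}, the right-hand side is integrable near $h=0$. This contradiction proves that $r>0$ on $(0,\infty)\times(0,L)$.

The statements about $U$, $W$ and $\beta_*$ now follow from $n_t=0$ and Lemma \ref{mono}. Finally, $r\in L^\infty(0,T;\mathcal V)$, and functions with compact support are dense in $\mathcal V$, as the truncations ${\rm sgn}(g)(|g|-\epsilon)_+$ show. So, if $\beta_*=\beta$, equation \eqref{heat} says that $r$ is the variational solution of $r_t+A_\beta r=0$.
\end{proof}

\section{Proof of the validity of the small-mass limit}\label{sec6}

\subsection{Compactness and identification of the limit points}

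In view of Section \ref{sec7}, we let the data $(u_0^\mu,v_0^\mu)\in\cH\cap\cM$ depend on $\mu$, with $u_0^\mu\to u_0$ in $H^1$ and $\sqrt\mu\,v_0^\mu\to0$ in $H$.

Fix $\omega$ outside a null set. By \eqref{energy}, $u_\mu$ is bounded in $L^\infty(0,\infty;H^1)$ and $v_\mu$ is bounded in $L^2(0,\infty;H)$. By \eqref{locen}, the functions $t\mapsto\int\zeta\cE_\mu dx$ are locally bounded in variation, uniformly in $\mu$. The theorems of Arzel\`a-Ascoli and Helly show that every sequence $\mu\to0$ has a subsequence, depending on $\omega$, along which
\begin{equation}\label{cluster}
u_\mu\to u\ \text{ locally uniformly},\qquad v_\mu\rightharpoonup u_t\ \text{ in }L^2(0,\infty;H),\qquad\cE_\mu(t)\,dx\rightharpoonup\tilde e(t)\ \text{ for all }t\ge0.
\end{equation}
The last limit is in the sense of measures on $[0,L]$. We call $(u,\tilde e)$ a \emph{cluster point}, and we put $\lambda(t)=\tilde e(t)([0,L])$. Since $\mu\int_0^\infty|v_\mu|_H^2dt\to0$, we have $\lambda_\mu\to\lambda$ in $L^2(0,T)$.

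\begin{prop}\label{ident}
Every sequence $\mu\to0$ has a deterministic subsequence such that, almost surely, all its cluster points have the following properties.
\begin{enumerate}
\item If $\kappa<\infty$, then $u$ solves \eqref{limfin} in the class of Lemma \ref{uniq}, and $\lambda=|u|_{H^1}^2$ a.e.
\item If $\kappa=\infty$ and $\varphi>0$ a.e., then $(U,e)=(Gu,G^2\tilde e)$ is a relaxed solution, where $G(t)=\exp(-\int_0^t\lambda\,ds)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply \eqref{T} and \eqref{Mo} to \eqref{ito}, with $\phi$ and $\zeta$ in countable dense sets of test functions on $(0,\infty)\times(0,L)$, and divide by $1+\kappa_\mu$. By \eqref{qv} and \eqref{energy}, the resulting stochastic integrals are bounded in $L^2(\Omega)$ by $c\,|\sigma_\mu|/(1+\kappa_\mu)\le c\sqrt\mu$. We choose a subsequence along which they all tend to zero almost surely, and we consider a cluster point.

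If $\kappa<\infty$, the limit of \eqref{T} is $u_t=u_{xx}+\lambda u+\frac\kappa2\varphi\,u\times(u\times u_t)$. Hence $u_{xx}\in L^2(0,T;H)$ and $u\in C([0,T];H^1)$. Taking the scalar product with $u(t)\in M$ gives $\lambda=|u|_{H^1}^2$.

Now let $\kappa=\infty$. Only the terms containing $\kappa_\mu$ survive the division, so that
\begin{equation}\label{frozen}
\varphi\,u_\mu\times(u_\mu\times v_\mu)\to0,\qquad\varphi\,(u_\mu\times\partial_xu_\mu)\cdot(u_\mu\times v_\mu)\to0
\end{equation}
in the sense of distributions. The first limit gives $u\times u_t=0$.

Put $\rho=|u|$. If $\phi$ is pointwise parallel to $u_\mu$, both noise terms vanish in \eqref{T}. The choice $\phi=\zeta u_\mu$ gives in the limit, for a.e.\ $t$ and all $\zeta\in W^{1,2}(0,L)$,
\begin{equation}\label{R2u}
\int\zeta\,d\tilde e(t)=-\int\rho\big(\zeta(\rho_t-\lambda\rho)+\zeta_x\rho_x\big)dx.
\end{equation}
This is \eqref{R2}, so \eqref{zeroset} holds as well. Next we take $\phi=|u_\mu|^2u_\mu$ and compare with \eqref{R2u} for $\zeta=\rho^2$, in the spirit of \cite{BM}:
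\[
2\int_0^T\!\!\int(u_\mu\cdot\partial_xu_\mu)^2dx\,dt\longrightarrow\int_0^T\Big[\int\rho^3(\lambda\rho-\rho_t)\,dx-\int\rho^2d\tilde e(t)\Big]dt=2\int_0^T\!\!\int(\rho\rho_x)^2dx\,dt.
\]
Hence $u_\mu\cdot\partial_xu_\mu\to\rho\rho_x$ strongly in $L^2(0,T;H)$.

It remains to find the limit of the energy flux $\partial_xu_\mu\cdot v_\mu$. The flux is bounded in $L^2(0,T;L^1(0,L))$, so we may assume that it converges weakly to a measure $F$ on $[0,T]\times[0,L]$, which charges no time slice. With $\chi_\epsilon=(1-\rho/\epsilon)_+$, the Cauchy-Schwarz inequality gives
\[
\int\chi_\epsilon\,d|F|\le c\Big(\int_0^T\!\!\int\chi_\epsilon\,d\tilde e(t)\,dt\Big)^{1/2}.
\]
So, by \eqref{zeroset}, $F$ does not charge $\{\rho=0\}$. By \eqref{vec},
\[
|u_\mu|^2\,\partial_xu_\mu\cdot v_\mu=(u_\mu\cdot\partial_xu_\mu)(u_\mu\cdot v_\mu)+(u_\mu\times\partial_xu_\mu)\cdot(u_\mu\times v_\mu).
\]
The strong convergence above and \eqref{frozen} show that $F_0=F-\rho_x\rho_t\,dx\,dt$ satisfies $\varphi\rho^2F_0=0$. Thus $F_0$ is carried by $[0,T]\times\{\varphi=0\}$. On the other hand, \eqref{locen} gives
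\[
\Big|\int_{[t_1,t_2]\times[0,L]}\zeta_x\,dF\Big|\le c\,\sup|\zeta|,\qquad\zeta\in C^1([0,L]).
\]
So the $x$-marginal of $F_0$ on $[t_1,t_2]\times[0,L]$ is absolutely continuous. Being carried by a null set, it vanishes.

We can now pass to the limit in \eqref{locen}. For $\zeta\ge0$ of class $C^1$, and then for Lipschitz $\zeta\geq0$ by approximation, lower semicontinuity yields
\[
\int\zeta\,d\tilde e(t_2)-\int\zeta\,d\tilde e(t_1)\le-2\int_{t_1}^{t_2}\!\!\int\rho_t\big(\zeta(\rho_t-\lambda\rho)+\zeta_x\rho_x\big)dx\,dt.
\]
Since $r_t=G(\rho_t-\lambda\rho)$, the product rule for $G^2\int\zeta\,d\tilde e$ and \eqref{R2u} turn this into \eqref{R3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Take a subsequence as in Proposition \ref{ident}, and one of its cluster points. We claim that $u$ is the function in the statement, and that $\lambda=|u|_{H^1}^2$ a.e. For $\kappa<\infty$ this follows from Lemma \ref{uniq}. For $\kappa=\infty$, Proposition \ref{pos} gives $U(t)=(e^{-tA_0}r_0)n_0$ and $W=Vdx$. By \eqref{zeroset}, $e(t)$ does not charge the endpoints, so $e(t)=|U_x(t)|^2dx$ for a.e.\ $t$. As $u=U/|U|_H$, the claim follows.

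The non-increasing functions $\int\cE_\mu(t)\,dx$ converge, for $t=0$ and for a.e.\ $t>0$, to the continuous function $|u(t)|_{H^1}^2$. Hence they converge uniformly on $[0,T]$. Moreover, $u([0,T])$ is compact in $H^1$, so $\langle u_\mu(t),u(t)\rangle_{H^1}\to|u(t)|_{H^1}^2$ uniformly. Expanding the square, we get
\[
\sup_{t\le T}\big(|u_\mu(t)-u(t)|_{H^1}^2+\mu|v_\mu(t)|_H^2\big)\to0.
\]
The cluster point was arbitrary, so this holds almost surely along the whole subsequence. The left-hand side has a deterministic bound by \eqref{energy}, and the theorem follows by dominated convergence. \qed

\section{Failure of the limit in the presence of a zero}\label{sec7}

We work under the assumptions of Theorem \ref{thm2}, and we translate the space variable so that $x_0=0$. We first produce a potential $\beta\delta_0$ from data that depend on $\mu$. The required perturbation of the direction can be made arbitrarily small in $W^{1,2}$, and this will allow us to put infinitely many such perturbations into one initial condition.

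\subsection{The equation in the layer}

For an integer $N\ge2$, let
\[
R(s,y)=\frac{N!}{N^N}\sum_{i+j=N}\frac{s^i\,y^{2j}}{i!\,(2j)!},\qquad s\ge0,\ y\in\R.
\]
Then $R_s=R_{yy}$, $R\ge R(s,0)=(s/N)^N$, and $R(0,y)$ is a multiple of $y^{2N}$. Fix a smooth function $\hat R\ge R$ that is strictly positive, even in $y$, and equal to $R$ outside $[0,1)\times(-1,1)$. It satisfies
\begin{equation}\label{Rbound}
\hat R\asymp(1+s+y^2)^N,\qquad|\partial_s^i\partial_y^j\hat R|\le c_{ij}\,(1+s+y^2)^{-i-j/2}\hat R.
\end{equation}
Put $\varrho=R/\hat R$, $B=\hat R_y/\hat R$ and $\Gamma=(\hat R_{yy}-\hat R_s)/\hat R$. Then $\varrho$ solves
\begin{equation}\label{long}
\varrho_s=\varrho_{yy}+2B\varrho_y+\Gamma\varrho,
\end{equation}
and outside $[0,1)\times(-1,1)$ we have $\varrho=1$ and $\Gamma=0$.

By a \emph{profile} we mean a smooth, odd, non-decreasing function $\Theta_0$ on $\R$ that vanishes on $[-1,1]$ and is constant for large $y$. We consider the problem
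\begin{equation}\label{inner}
(1+R^2)\,\Theta_s=\Theta_{yy}+2B\Theta_y+(\Gamma+\hat R^2\varrho\varrho_s)\,\Theta,\qquad\Theta(0)=\Theta_0.
\end{equation}

\begin{lem}\label{amp}
\begin{enumerate}
\item The Cauchy problems for \eqref{long} and \eqref{inner} have at most one solution whose $y$-derivative is in $L^\infty(0,T;L^2(\R))$ and whose $s$-derivative is in $L^2(0,T;L^2(\R))$.
\item For every profile, \eqref{inner} has a smooth, bounded, odd solution in this class. There is a function $\Theta_\infty$ such that $\Theta(s)-\Theta_\infty\to0$ in $W^{1,2}(\R)$ as $s\to\infty$.
\item Given $\beta,\epsilon>0$, for every large $N$ there is a profile with $|\Theta_0'|_{L^2}\le\epsilon$ and $|\Theta_\infty'|_{L^2}^2=\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The difference $g$ of two solutions has $g_{yy}\in L^2_{\rm loc}$. Multiply its equation by $\eta(y/Y)^2g_s$, with $\eta$ a cutoff function, and let $Y\to\infty$. This gives
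\[
|g_y(s)|_{L^2}^2+\int_0^s|g_s|_{L^2}^2\,ds'\le c\int_0^s|g|_{W^{1,2}}^2\,ds'.
\]
Since $|g(s)|_{L^2}^2\le s\int_0^s|g_s|_{L^2}^2ds'$, Gronwall's lemma yields $g=0$.

2. The function $a=(1+R^2)^{-1}$ satisfies $|\partial_y^ja|\le c_ja\le c_j'(1+s)^{-2N}$. All derivatives of $B$ are bounded, and the zero-order coefficient has compact support. Multiply \eqref{inner} by $a$, differentiate $j\ge1$ times in $y$, test with $\partial_y^j\Theta$, and integrate by parts once. The terms containing $\partial_y^{j+1}\Theta$ are absorbed by $\int a\,|\partial_y^{j+1}\Theta|^2dy$. For odd $\Theta$ we obtain
\[
\frac d{ds}|\Theta_y|_{W^{j-1,2}}^2\le c_j(1+s)^{-2N}|\Theta_y|_{W^{j-1,2}}^2.
\]
The same estimates hold uniformly if a small constant is added to the diffusion coefficient $a$, and this gives existence. The equation then implies $|\Theta_s|_{W^{1,2}}\le c\,(1+s)^{-2N}$, which gives the convergence.

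3. Fix $Y\ge4$ and a profile with $\Theta_0=1$ on $[Y,\infty)$ and $|\Theta_0'|_{L^2}^2\le c/Y$, where $c$ is an absolute constant. By linearity, it suffices to show that $|\Theta_\infty'|_{L^2}^2\ge1/64$ for all large $N$.

By the maximum principle, $\Theta\ge0$ for $y\ge0$. For $y\ge2$, equation \eqref{inner} reads $\mathcal P\Theta=0$, where $\mathcal P=(1+R^2)\partial_s-\partial_y^2-2(R_y/R)\partial_y$. In this region,
\[
\mathcal P(1/R)=-R_{yy}\ge-N^2R,\qquad\mathcal P(2/y)=\frac4{y^3}\Big(\frac{yR_y}R-1\Big)\ge-\frac12\,1_{\{s>2N\}}.
\]
For the last inequality, note that $R_y\ge0$. Moreover, for $s\le2N$ we have $R\ge R(s,0)(1+\frac{Ny^2}{2s})\ge2R(s,0)$, so that $yR_y\ge2(R-R(s,0))\ge R$.

Let $\epsilon_N=R(0,Y)\le Y^{2N}/(2N)!$, and define
\[
Z=\frac2y+\frac{\epsilon_N}R+k(s),\qquad k(s)=\epsilon_NN^2\min(s,2N)+(1+\epsilon_NN^2)\int_{2N}^{\max(s,2N)}(N/s')^Nds'.
\]
Since $1+R^2\ge R\ge(s/N)^N$, we have $(1+R^2)k'\ge\epsilon_NN^2R+\frac121_{\{s>2N\}}$, and hence $\mathcal PZ\ge0$. Also, $Z\ge1-\Theta$ for $s=0$ and for $y=2$. The maximum principle for bounded solutions gives $1-\Theta\le Z$ for $y\ge2$. Since $k(\infty)\to0$ as $N\to\infty$, we get $\Theta_\infty(4)\ge1/4$ for large $N$. As $\Theta_\infty(0)=0$, the claim follows.
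\end{proof}

\subsection{Creation of a point interaction}

Let $\be_1,\be_2,\be_3$ be the standard basis of $\R^3$, and let $\bn(\theta)=\be_1\cos\theta+\be_2\sin\theta$. We denote by $\mathcal C_N$ the set of pairs $(f,\theta)$ of smooth real functions on the closed interval with the following properties:
\begin{itemize}
\item $|f|_H=1$, $f$ vanishes to infinite order at the endpoints, and $f>0$ at every interior point other than $0$;
\item near $0$, we have $\theta=0$ and $f=\nu R(0,\cdot)$ for some $\nu>0$.
\end{itemize}
We write $u^\beta[f,\theta]$ for \eqref{ubeta} with $r_0=f$ and $n_0=\bn(\theta)$.

\begin{prop}\label{dirac}
Let $N>2m$ and $(f,\theta)\in\mathcal C_N$. Let $\Theta_0$ be a profile, and put $\beta=|\Theta_\infty'|_{L^2}^2$. Define $\ell=\ell_\mu$ by $\frac12\kappa_\mu\varphi(0)\nu^2\ell^{4N}=1$, and take the data
\[
u_0^\mu=f\,\bn\big(\theta+\sqrt\ell\,\Theta_0(\cdot/\ell)\big),\qquad v_0^\mu=0.
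\]
Then $u_0^\mu\to f\bn(\theta)$ in $C^{2N}$, and $\E\sup_{t\le T}|u_\mu(t)-u^\beta[f,\theta](t)|_H\to0$ for every $T>0$.
\end{prop}

\begin{proof}
We have $\ell\to0$, and $\mu\le\ell^8$ for small $\mu$ because $N>2m$. Since $f$ vanishes to order $2N$ at $0$, Leibniz's rule gives $|u_0^\mu-f\bn(\theta)|_{C^{2N}}\le c\sqrt\ell$.

Fix an interior interval $I=[-2\delta,2\delta]$ on which $f=\nu R(0,\cdot)$, $\theta=0$ and $\varphi\ge\varphi(0)/2$. Let $\|\cdot\|$ be the norm of $L^2(I)$. Let $\chi$ be a smooth cutoff function supported in $I$, with $0\le\chi\le1$ and $\chi=1$ on $[-\delta,\delta]$. We use the variables $s=t/\ell^2$ and $y=x/\ell$, and we regard $\hat R,\varrho,\Gamma$ also as functions of $(t,x)$. Put
\[
\hat r=\nu\ell^{2N}\hat R,\qquad b=\frac{\hat r_x}{\hat r},\qquad K=\frac{\kappa_\mu}2\varphi\hat r^2=\frac{\varphi}{\varphi(0)}\hat R^2,\qquad z=\frac{u_\mu}{\hat r},\qquad\psi=z-\varrho\,\be_1.
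\]
By homogeneity, $\hat r(t,x)=\nu R(t,x)$ if $t\ge\ell^2$ or $|x|\ge\ell$. On $I$ we have $\psi(0)=\bn(\sqrt\ell\,\Theta_0(y))-\be_1$, which vanishes for $|x|\le\ell$. From \eqref{ito} and \eqref{long} we get
\begin{equation}\label{psi}
\mu\,d\psi_t=\big[\psi_{xx}+2b\psi_x-\psi_t+\ell^{-2}\Gamma\psi+Kz\times(z\times z_t)+g\big]dt+\sigma_\mu\hat r\,(z\times z_t)\,dw,
\end{equation}
where $g=\lambda_\mu z-\mu(\hat r_{tt}z+2\hat r_tz_t)/\hat r-\mu\varrho_{tt}\be_1$. Note that $z\times z_t=z\times\psi_t+\bh$, with $\bh=\varrho_t\,\psi\times\be_1$. Define
\[
S(t)=\int\chi^2\big(|\psi_x|^2+\mu|\psi_t|^2\big)dx,\qquad D(t)=\int_0^t\|\chi\psi_t\|^2dt',\qquad X=S+D.
\]
Then $X(0)\le c$. Both $\Gamma$ and $\bh$ vanish unless $t\le\ell^2$ and $|x|\le\ell$, and in that region $K\le c$ and $\psi(0)=0$. Hence
\begin{equation}\label{hb}
\|\ell^{-2}\Gamma\psi\|^2+\|(1+K)\bh\|^2\le c\,\ell^{-2}D(t)\,1_{\{t\le\ell^2\}}.
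\end{equation}
For $\delta\le|x|\le2\delta$, the function $\hat r$ is positive and independent of $\mu$. So, by \eqref{energy}, replacing $\chi$ by $1_I$ changes $X$ by a bounded amount on bounded time intervals. If $t\le1$ and $X\le\Lambda$ on $[0,t]$, then $\|\psi(t)-\psi(0)\|\le c_\Lambda\sqrt t$, and interpolation gives
\begin{equation}\label{small}
\max_I|\psi(t)|\le c_\Lambda(t+\ell^2)^{1/4}.
\end{equation}
If in addition $t$ and $\mu$ are small, depending on $\Lambda$, then $|\psi|\le1/2$ on $I$ and $\|g\|\le c$. In Steps 1 and 3, the constants written $c$ do not depend on $\Lambda$.

\smallskip
\emph{Step 0. The stochastic integrals.} All stochastic integrals below have the form $\int\langle\phi,\sigma_\mu\hat r(z\times z_t)\,dw\rangle_H$, where $\phi$ is one of
\[
\chi^2\psi_t,\qquad\ell^{-3/2}\Phi(s,y)\be_i,\qquad\ell^{-2}\Phi(s,y)\psi,\qquad1_{\{t\ge\ell^2\}}\frac{\chi^2b}K\,z_x,\qquad1_{\{t\ge\ell^2\}}\frac{\Phi(y)\,\be_2}{\ell^{3/2}K|z|^3},
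\]
and $\Phi$ runs over a countable dense set of test functions. For $j\in\mathbb N$, stop them as soon as $t$, $X$, $\max_I|z|$ or $1_{\{t\ge\ell^2\}}\max_I|z|^{-1}$ reaches $j$. Up to that time, $\int\|z\times z_t\|^2dt\le c_j$. In the last four cases, $\|\sqrt K\phi\|\le c_j/\ell$. In the first case, $\phi\cdot(z\times z_t)=\chi^2\psi_t\cdot\bh$ and $\|\sqrt K\bh\|\le c_j/\ell$. Since $\sigma_\mu^2\hat r^2\varphi=2\mu K$, the bound \eqref{qv} shows that every stopped integral has quadratic variation $O(\mu\ell^{-2})$.

So any sequence $\mu\to0$ has a subsequence along which Proposition \ref{ident} applies and, almost surely, all stopped integrals tend to zero uniformly in time. We fix such an $\omega$ and a further subsequence as in \eqref{cluster}. It suffices to show that $u=u^\beta[f,\theta]$. We only work on time intervals where the four quantities above are bounded uniformly in $\mu$, so all stochastic integrals are $o(1)$.

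\smallskip
\emph{Step 1. Bounds for $t=O(\ell^2)$.} By \eqref{En} and \eqref{vec}, up to a stochastic differential,
\begin{equation}\label{Seq}
dS+2\,dD=\int\Big[4\chi(\chi b-\chi_x)\psi_x\cdot\psi_t+2\chi^2(\ell^{-2}\Gamma\psi+g)\cdot\psi_t+2\chi^2K(z\times z_t)\cdot\bh\Big]dx\,dt.
\end{equation}
We have $|b|\le c\,(t+\ell^2)^{-1/2}$. As long as $X\le\Lambda$, \eqref{hb} and Young's inequality therefore give
\[
X(t)\le X(0)+c\int_0^t(\ell^{-2}X+1)\,dt'+o(1).
\]
By Gronwall's lemma and continuity, for every $s_0$ and all small $\mu$,
\begin{equation}\label{early}
X(t)\le c\,e^{cs_0},\qquad t\le s_0\ell^2.
\end{equation}
Now replace $\chi$ by $\chi\,\eta(y/Y)$, where $\eta$ is smooth, $\eta=0$ on $[-1,1]$, and $\eta=1$ outside $[-2,2]$. Call the resulting quantity $X_Y$. For large $Y$ we have $X_Y(0)=o(1)$, and the terms with $\Gamma$, $\bh$ and $dw$ are absent. Thus $X_Y'\le c\ell^{-2}(X_Y+Y^{-2}S)+c$, and
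\begin{equation}\label{tail}
X_Y(t)\le c_{s_0}Y^{-2}+o(1),\qquad t\le s_0\ell^2.
\end{equation}

\smallskip
\emph{Step 2. The limit in the layer.} Let $\Psi^\ell(s,y)=\ell^{-1/2}\psi(t,x)$. This scaling preserves $\int|\psi_x|^2dx$ and $\iint|\psi_t|^2dx\,dt$. By \eqref{early}, a subsequence of $\Psi^\ell$ converges locally uniformly to a function $\Psi$ in the class of Lemma \ref{amp}, with $\Psi(0)=\Theta_0\be_2$. The first derivatives converge weakly in $L^2_{\rm loc}$. Up to the stochastic term, \eqref{psi} becomes
\[
\mu\ell^{-2}d\Psi^\ell_s=\big[\Psi^\ell_{yy}+2B\Psi^\ell_y-\Psi^\ell_s+\Gamma\Psi^\ell+Kz\times(z\times\Psi_s^\ell+\varrho_s\Psi^\ell\times\be_1)+\ell^{3/2}g\big]ds.
\]
Here $z\to\varrho\,\be_1$ and $K\to\hat R^2$ locally uniformly. Hence $\Psi_1$ solves \eqref{long}, while $\Psi_2$ and $\Psi_3$ solve the equation in \eqref{inner}. By uniqueness, $\Psi=\Theta\be_2$.

Test the equation for $\Psi^\ell$ with $\Phi\Psi^\ell$. Each term other than $\iint\Phi|\Psi_y^\ell|^2$ either tends to zero or contains at most one weakly convergent factor. Comparing with the limit equation tested with $\Phi\Psi$, we see that $\Psi_y^\ell\to\Psi_y$ strongly in $L^2_{\rm loc}((0,\infty)\times\R)$. Together with \eqref{tail} and $\mu\ell^{-2}\to0$, this gives
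\begin{equation}\label{strong}
\int_s^{s+1}S(s'\ell^2)\,ds'\to\int_s^{s+1}|\Theta_y(s')|_{L^2}^2\,ds',\qquad s\ge1.
\end{equation}
Put $q=|z|^2-1$. At time $\ell^2$ we have $z=\bn(\sqrt\ell\,\Theta_0)+\sqrt\ell\,(\Psi^\ell(1)-\Psi^\ell(0))$. By \eqref{tail}, $\chi(\Psi^\ell(1)-\Psi^\ell(0))$ converges in $L^2(\R)$ to $(\Theta(1)-\Theta_0)\be_2$, which is orthogonal to $\be_1$. With \eqref{small}, it follows that $\ell^{-1/2}\chi q(\ell^2)\to0$ in $L^2(dy)$. In other words,
\begin{equation}\label{q0}
\|\chi q(\ell^2)\|^2=o(\ell^2).
\end{equation}

\smallskip
\emph{Step 3. Bounds up to a fixed time.} Let $t\ge\ell^2$, and suppose that $X\le\Lambda$ on $[0,t]$, with $t$ small as described after \eqref{small}. From time $\ell^2$ on, we have $\psi=z-\be_1$ and $|q|\le c_\Lambda t^{1/4}$. With $\mathcal J=(z\times z_x)\cdot(z\times z_t)$, identity \eqref{vec} reads
\[
z_x\cdot z_t=\mathcal J-q\,z_x\cdot z_t+\tfrac12q_x\,z\cdot z_t.
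\]
Inserting this in \eqref{Seq}, we obtain
\begin{equation}\label{Xeq}
X'\le4\int\chi^2b\,\mathcal J\,dx+\frac ct\int\chi^2\big(q^2|z_x|^2+q_x^2\big)dx+c.
\end{equation}

To bound the first term, we apply \eqref{Mo} to \eqref{psi} with $\zeta=\chi^2b/K$. Let $a(t)=(\ell^2/t)^{2N}$. By \eqref{Rbound}, we have $K^{-1}\le ca$, $|\zeta|+t|\zeta_t|\le c\chi^2a/\sqrt t$ and $|\zeta_x|\le c\chi a/t$. The terms containing $\mu z_x\cdot z_t$ are $o(1)$, because $\mu\le\ell^8$. So, uniformly in $1\le s\le t/\ell^2$,
\begin{align}
\int_{s\ell^2}^t\!\int\chi^2b\,\mathcal J\,dx\,dt'&=\int_{s\ell^2}^t\!\int\Big[\zeta(2bz_x-z_t+g)\cdot z_x-\frac12\zeta_x\big(|z_x|^2+\mu|z_t|^2\big)\Big]dx\,dt'+o(1)\notag\\
&\le c\,(1+\Lambda)\Big[\int_{s\ell^2}^\infty\frac a{t'}\,dt'+\Big(\int_{s\ell^2}^\infty\frac{a^2}{t'}\,dt'\Big)^{1/2}\Big]+o(1)\notag\\
&\le c\,(1+\Lambda)\,s^{-2N}+o(1).\label{Jb}
\end{align}

To bound the term with $q_x$, we use that $q$ solves, in the sense of \eqref{T}, the equation without noise
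\[
\mu q_{tt}+q_t=q_{xx}+2bq_x+2\big(\mu|z_t|^2-|z_x|^2+g\cdot z\big).
\]
We also use the Li-Yau inequality $b_x\ge-1/(2t)$ \cite{LY}. Here it holds because, by the heat kernel formula, $e^{x^2/4t}R(t,x)$ is a Laplace transform of a positive measure, and so is log-convex in $x$. Test the equation for $q$ with $\chi^2q/t$. We have
\[
\int\frac{\chi^2qq_t}t\,dx=\frac d{dt}\frac{\|\chi q\|^2}{2t}+\frac{\|\chi q\|^2}{2t^2},\qquad\int\frac{2\chi^2bqq_x}t\,dx\le\frac{\|\chi q\|^2}{2t^2}-\int\frac{2\chi\chi_xbq^2}t\,dx,
\]
and the two terms in $t^{-2}$ cancel. The source term and the terms containing $\chi_x$ are at most $c_\Lambda t^{-3/4}$. After an integration by parts in time, $\mu q_{tt}$ contributes $O(\sqrt\mu\,\ell^{-2}+\mu\ell^{-4})=o(1)$. With \eqref{q0}, we get
\[
\int_{\ell^2}^t\frac{\|\chi q_x\|^2}{t'}\,dt'\le c_\Lambda t^{1/4}+o(1).
\]
Combining this with \eqref{Xeq} and \eqref{Jb}, we arrive at
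\begin{equation}\label{late}
X(t)\le X(s\ell^2)+c\,(1+\Lambda)s^{-2N}+c_\Lambda t^{1/4}+o(1),\qquad1\le s\le t/\ell^2.
\end{equation}
Choose $s_0\geq1$ with $cs_0^{-2N}\le1/4$. Using \eqref{early}, choose $\Lambda\ge4$ such that $X\le\Lambda/4$ on $[0,s_0\ell^2]$. Finally, choose $t_0>0$ small, with $c_\Lambda t_0^{1/4}\le1/2$. Then \eqref{late} with $s=s_0$ and continuity show that, for small $\mu$, we have $X\le\Lambda$ on $[0,t_0]$ and $|\psi|\le1/2$ on $[0,t_0]\times I$.

\smallskip
\emph{Step 4. The strength is at most $\beta$.} By Step 3, $|u(t,x)|\ge\nu R(t,x)/2>0$ on $(0,t_0]\times I$. So \eqref{P} holds, and Proposition \ref{pos} applies, with
\[
\beta_*(t)=\tilde e(t)(\{0\})/|u(t,0)|^2\qquad\text{for a.e. }t.
\]
It remains to prove that $\beta_*=\beta$. Fix $0<t\le t_0$. Since $D$ is non-decreasing, \eqref{late} also holds with $S$ in place of $X$. We average it over $[s,s+1]$, use \eqref{strong}, and let $s\to\infty$. This gives $\limsup_\mu S(t)\le\beta+c_\Lambda t^{1/4}$.

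The difference $\hat r^2(|z_x|^2+\mu|z_t|^2)-\cE_\mu$ at time $t$ is bounded in $L^2(I)$, so it produces no atom in the limit. Hence $\tilde e(t)(\{0\})\le(\nu R(t,0))^2(\beta+c_\Lambda t^{1/4})$. By \eqref{small}, $|u(t,0)|/(\nu R(t,0))\to1$ as $t\to0$. As $\beta_*$ is non-increasing, we conclude that $\beta_*\le\beta$.

\smallskip
\emph{Step 5. The strength is at least $\beta$.} Fix any $t>0$. By Step 3, \eqref{energy} and the positivity of $|u|$, the quantities $X$, $\max_I|z|$ and $\max_I|z|^{-1}$ are bounded on $[\ell^2,t]$, uniformly for small $\mu$. Let $n=z/|z|=u_\mu/|u_\mu|$, and set
\[
P(t')=\int\ell^{-1/2}n_2(t',\ell y)\,\Phi(y)\,dy,\qquad\phi=\frac{\Phi(y)\,\be_2}{\ell^{3/2}K|z|^3}.
\]
Since $n_t=-|z|^{-3}z\times(z\times z_t)$, we have $P'=-\langle Kz\times(z\times z_t),\phi\rangle_H$. Moreover,
\[
\|\phi\|\le ca/\ell,\qquad\|\phi_x\|\le ca/\ell^2,\qquad\|\phi_t\|\le c\,\ell^{-3}(1+\|z_t\|).
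\]
Applying \eqref{T} to \eqref{psi}, we find for each $s\ge1$
\[
|P(t)-P(s\ell^2)|\le c\int_{s\ell^2}^ta\,\big(\ell^{-2}+\ell^{-1}\|z_t\|\big)dt'+o(1)\le c\,s^{1-2N}+o(1).
\]
By Step 2, $P(s\ell^2)\to\int\Theta(s)\Phi\,dy$. Letting $s\to\infty$, we get $P(t)\to\int\Theta_\infty\Phi\,dy$. The $y$-derivatives of $\ell^{-1/2}n_2(t,\ell y)$ are bounded in $L^2$, so they converge weakly to $\Theta_\infty'$ on bounded intervals. Hence
\[
\liminf_\mu\int_{-\epsilon}^\epsilon|n_x(t)|^2dx\ge\beta\qquad\text{for every }\epsilon\in(0,\delta).
\]
Since $\cE_\mu\ge|u_\mu|^2|n_x|^2$, this gives $\tilde e(t)(\{0\})\ge\beta|u(t,0)|^2$. Thus $\beta_*=\beta$, and Proposition \ref{pos} yields $u=u^\beta[f,\theta]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $(\beta_k)$ be a sequence of positive numbers that accumulates at every point of $[0,\infty)$. Start from any $N_0>2m$, any $(f_0,\theta_0)\in\mathcal C_{N_0}$, and $\epsilon_1=1$. We construct inductively $N_k>N_{k-1}$, $(f_k,\theta_k)\in\mathcal C_{N_k}$, $\mu_k\le1/k$ and $0<\epsilon_{k+1}\le\epsilon_k/2$ with the following properties, where $u_{0,k}=f_k\bn(\theta_k)$.
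\begin{enumerate}
\item[(i)] $|u_{0,k}-u_{0,k-1}|_{C^k}+|\theta_k-\theta_{k-1}|_{W^{1,2}}\le\epsilon_k$, and $f_k(x)\ge f_{k-1}(x)$ for $|x|\ge\epsilon_k$.
\item[(ii)] If $u_0\in H^1\cap M$ and $|u_0-u_{0,k}|_{C^1}\le2\epsilon_{k+1}$, then the solution with mass $\mu_k$ and data $(u_0,0)$ satisfies
\[
\E\sup_{t\le k}\big|u_{\mu_k}(t)-u^{\beta_k}[f_k,\theta_{k-1}](t)\big|_H\le1/k.
\]
\end{enumerate}
At step $k$, Lemma \ref{amp} provides $N_k>N_{k-1}$ and a profile with $|\Theta_0'|_{L^2}\le\epsilon_k/4$ and $|\Theta_\infty'|_{L^2}^2=\beta_k$. Let $\eta\le1$ be a smooth function that equals $y^{2(N_k-N_{k-1})}$ near $0$, is positive for $y\neq0$, and equals $1$ for $|y|\ge1$. Let $f_k$ be the function $f_{k-1}\eta(\cdot/\delta)$, normalized in $H$. Then $(f_k,\theta_{k-1})\in\mathcal C_{N_k}$, and $f_k\ge f_{k-1}$ for $|x|\ge\delta$. Since $k<2N_{k-1}$, we can fix $\delta\le\epsilon_k$ so small that $|(f_k-f_{k-1})\bn(\theta_{k-1})|_{C^k}\le\epsilon_k/4$.

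Now apply Proposition \ref{dirac} to $(f_k,\theta_{k-1})$, and put $\theta_k=\theta_{k-1}+\sqrt\ell\,\Theta_0(\cdot/\ell)$ with $\ell=\ell_{\mu_k}$. As $\Theta_0$ vanishes near $0$, we have $(f_k,\theta_k)\in\mathcal C_{N_k}$. If $\mu_k$ is small, then (i) holds, and for $u_0=u_{0,k}$ the expectation in (ii) is at most $1/(2k)$. Continuous dependence on the data, at the fixed mass $\mu_k$, gives (ii) for small $\epsilon_{k+1}$.

By (i), $\theta_k\to\theta$ in $W^{1,2}$ and $u_{0,k}\to u_0=f\bn(\theta)$ in $C^\infty$. The function $f=\lim f_k$ is positive at every interior point other than $0$. Moreover, $u_0$ vanishes to infinite order at the endpoints and, as $N_k\to\infty$, at $0$. Since $|u_0-u_{0,k}|_{C^1}\le2\epsilon_{k+1}$, property (ii) applies to $u_0$ for every $k$.

Given $\beta\ge0$, take a subsequence along which $\beta_k\to\beta$. The forms that define $u^{\beta_k}[f_k,\theta_{k-1}]$ have the common domain $H^1$, and they converge in norm to the form that defines $u^\beta[f,\theta]$. Hence the resolvents converge, and the semigroups converge strongly in $H$, uniformly on $[0,T]$. It follows that $u^{\beta_k}[f_k,\theta_{k-1}]\to u^\beta[f,\theta]$ in $C([0,T];H)$. Together with (ii), this proves the theorem. \qed

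\begin{thebibliography}{99}
\bibitem{BM} L.~Boccardo, F.~Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{BL} C.-E.~Br\'ehier, Z.~Lei, \emph{Strong and weak rates of convergence in the Smoluchowski-Kramers approximation for stochastic partial differential equations}, arXiv:2604.14752.
\bibitem{BC} Z.~Brze\'zniak, S.~Cerrai, \emph{Stochastic wave equations with constraints: well-posedness and Smoluchowski-Kramers diffusion approximation}, Comm. Math. Phys. 406 (2025), 223.
\bibitem{CF} S.~Cerrai, M.~Freidlin, \emph{On the Smoluchowski-Kramers approximation for a system with an infinite number of degrees of freedom}, Probab. Theory Related Fields 135 (2006), 363--394.
\bibitem{CXi} S.~Cerrai, G.~Xi, \emph{A Smoluchowski-Kramers approximation for an infinite dimensional system with state-dependent damping}, Ann. Probab. 50 (2022), 874--904.
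\bibitem{CX} S.~Cerrai, M.~Xie, \emph{The small-mass limit for some constrained wave equations with nonlinear conservative noise}, Electron. J. Probab. 30 (2025). Statements are numbered as in arXiv:2409.08021.
\bibitem{CX2} S.~Cerrai, M.~Xie, \emph{Parabolic scaling of a stochastic wave map with co-normal noise: limit and fluctuations}, arXiv:2506.06520.
\bibitem{LY} P.~Li, S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.
\bibitem{LW} F.~Lin, C.~Wang, \emph{Harmonic and quasi-harmonic spheres, part III. Rectifiability of the parabolic defect measure and generalized varifold flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 209--259.
\bibitem{TM} H.~Tiwari, M.~T.~Mohan, \emph{Global well-posedness and asymptotic analysis of a damped nonlinear wave equation with a codimension-one constraint}, arXiv:2609.02842.
\end{thebibliography}

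\end{document}
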